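\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{LY}{Leake--Mohammadi Yekta Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\tle}{\trianglelefteq}
\DeclareMathOperator{\per}{per}

\title{\bf Contingency tables and coefficientwise log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T(R,C;W)$ be the generating polynomial of the nonnegative integer matrices
with row sums $R$ and column sums $C$.
Barvinok asked whether its values satisfy an exact Brunn--Minkowski inequality in the margins $(R,C)$.
Leake and Mohammadi Yekta proved this for two margins,
by showing that the midpoint inequality holds coefficient by coefficient in $W$.
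We show that the coefficientwise inequality is false for three margins,
by a factor exponential in the size of the table.
We also show that it is true for any number of margins when at most four row and column sums vary,
and for three margins when the difference of two of them has at most two odd entries.
Both positive results hold for integer flows with log-concave edge weights,
and they give Barvinok's inequality in these cases.
His numerical question in general is left undecided.
\end{abstract}

\section{Introduction}
\hspace*{\parindent}
Let $R=(r_1,\ldots,r_m)$ and $C=(c_1,\ldots,c_n)$ be vectors of nonnegative integers with the same sum.
A {\it contingency table} with {\it margin} $(R,C)$
is an $m\times n$ nonnegative integer matrix $D=(d_{ij})$
with row sums $R$ and column sums $C$.
We call the numbers $r_i$ and $c_j$ the {\it line sums}.
For a matrix $W=(w_{ij})$, put
$$T(R,C;W)=\sum_D\prod_{i,j}w_{ij}^{d_{ij}},$$
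where $D$ runs over these tables.
If $m=n$ and all line sums equal $1$, this is the permanent $\per W$.
Barvinok~\cite[(2.3)]{Bar07} asked whether
\begin{equation}\label{bm}
T(R,C;W)\ge\prod_{k=1}^pT(R_k,C_k;W)^{\alpha_k}
\end{equation}
for every nonnegative matrix $W$,
whenever the integer margin $(R,C)$ is the convex combination $\sum_k\alpha_k(R_k,C_k)$.
(He takes positive margins with a common total $N$.)

Barvinok proved (\ref{bm}) up to a factor $(\kappa N/a)^{(a-1)/2}$,
where $a=\min\{m,n\}$ and $\kappa$ is an absolute constant.
Lorentzian polynomials give exact log-concavity
when units are moved from one row sum to another (see~\cite{BLP23}).
The closest result to ours is due to Leake and Mohammadi Yekta~\cite{LY26},
who proved (\ref{bm}) for all collinear margins.
Their method extends an argument of Csikv\'ari and Imolay~\cite{CI20} on Eulerian orientations
(see also~\cite{BC20}).
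On a lattice, however, log-concavity along lines does not imply (\ref{bm}).

\begin{ex}
Let $f$ take the value $2$ at $(1,0)$, $(0,1)$ and $(-1,-1)$,
the value $1$ at the origin, and the value $0$ elsewhere on $\Z^2$.
Each line meets the support of $f$ in at most two points,
and these are consecutive lattice points of the line.
So $f$ is log-concave along every line.
But the origin is the mean of the other three points, and $1<2$.
\end{ex}

For polynomials $f$ and $g$, write $f\preceq g$ if $g-f$ has nonnegative coefficients.
Regard the $w_{ij}$ as indeterminates, and suppose that $\sum_{k=1}^p(R_k,C_k)=p\,(R,C)$.
The {\it coefficientwise form} of Barvinok's question asks whether
\begin{equation}\label{cbm}
\prod_{k=1}^pT(R_k,C_k;W)\preceq T(R,C;W)^p.
\end{equation}
Since margins may be repeated, a positive answer would imply (\ref{bm}).
The case $p=2$ of (\ref{cbm}) is what is proved in~\cite[Theorem 3.1]{LY26},
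so (\ref{cbm}) is the direct route from that theorem to the full question.
The following example shows what can go wrong when $p=3$.

\begin{ex}\label{nine}
There are two tables with column sums $(1,1)$
for each of the row sum vectors $(0,1,1)$, $(1,0,1)$ and $(1,1,0)$.
These three margins are as nearly equal as their sum allows,
and they give $2\cdot2\cdot2=8$ triples of tables.
The three margins
$$((1,1,1),(2,1)),\qquad ((1,1,1),(1,2)),\qquad ((0,0,0),(0,0))$$
have the same sum, but they give $3\cdot3\cdot1=9$ triples.
\end{ex}

This paper has two aims.
The first is to prove (\ref{cbm}), and hence (\ref{bm}),
for two classes of margins that need not be collinear.
The second is to settle the coefficientwise form of the question in the negative,
by assembling many copies of Example~\ref{nine} into three margins with an integer mean.
We fall short of deciding (\ref{bm}) itself:
a negative coefficient does not by itself produce a nonnegative matrix $W$ that violates (\ref{bm}).

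\section{Theorems}
\hspace*{\parindent}
In this section we work with integer flows, which include contingency tables.
Let $G=(V,E)$ be a finite directed graph without loops; parallel edges are allowed.
For $y\in\Z^E$, let $\partial y(i)$ be the sum of $y$ over the edges leaving the vertex $i$
minus its sum over the edges entering $i$.
For $b\in\Z^V$ and $S\subseteq V$, put $b(S)=\sum_{i\in S}b(i)$.
Then $\partial y$ lies in the lattice
$$\Lambda=\{b\in\Z^V: b(V)=0\}.$$
Every vector of $\Lambda$ has an even number of odd entries.
A {\it root} is a difference $\mathbf e_i-\mathbf e_j$ of two distinct unit vectors.
All congruences below are entrywise and modulo $2$.

Attach to each edge $e$ a finitely supported sequence $\{x^e_k\}_{k\ge0}$ of nonnegative numbers
that is log-concave and has no internal zeros, and set $x^e_k=0$ for $k<0$.
Define
$$Z(b)=\sum_{\partial y=b}\ \prod_{e\in E}x^e_{y_e}w_e^{y_e},\qquad b\in\Lambda.$$
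If $G$ is the complete bipartite graph directed from rows to columns,
and each $x^e$ is the indicator of a sufficiently long interval $[0,K]$,
then $Z(R,-C)=T(R,C;W)$.

For $r\in\N^E$, let $F_r(b)$ be the number of $y\in\Z^E$ with $0\le y\le r$ and $\partial y=b$.
We use two known results about these numbers.
The first is the special case of~\cite[Theorem 3.1]{LY26} for incidence matrices and unit weights.

\begin{LY}
For every directed graph, every $r\in\N^E$ and all $b,d\in\Z^V$,
$$F_r(b+d)F_r(b-d)\le F_r(b)^2.$$
\end{LY}

The second is Gale's feasibility theorem~\cite{Gal57} in its integral form.
For $b\in\Lambda$, we have $F_r(b)>0$ if and only if, for every $S\subseteq V$,
the number $b(S)$ is at most the sum of $r_e$ over the edges leaving $S$.

It will be convenient to center the box $0\le y\le r$. Put
$$N_r(\nu)=\#\{z\in\Z^E:\ z\equiv r,\ -r\le z\le r,\ \partial z=\nu\}.$$
Then $N_r(-\nu)=N_r(\nu)$, and $N_r(\nu)=0$ unless $\nu\equiv\partial r$.
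If $\nu\equiv\partial r$, the substitution $z=2y-r$ gives
\begin{equation}\label{NF}
N_r(\nu)=F_r\left((\nu+\partial r)/2\right).
\end{equation}
So the first result becomes
\begin{equation}\label{line}
N_r(\nu+2d)N_r(\nu-2d)\le N_r(\nu)^2 .
\end{equation}
The second says that, for $\nu\in\Lambda$,
\begin{equation}\label{gale}
N_r(\nu)>0\iff \nu\equiv\partial r\ \text{ and }\ |\nu(S)|\le \rho(S)\ \text{ for all }S\subseteq V,
\end{equation}
where $\rho(S)$ is the sum of $r_e$ over the edges with exactly one end in $S$.

For $\nu,\nu'\in\Lambda$, write $\nu'\tle\nu$
if $\nu'\equiv\nu$ and $N_r(\nu')\ge N_r(\nu)$ for all $r\in\N^E$.
This relation involves no weights, but it controls all log-concave weights at once.
To see this we collect the products $x_ix_j$ with a fixed sum $i+j$ and sum by parts,
as Wang and Yeh~\cite[Section 2]{WY07} do for a single sequence.

\begin{prop}\label{transfer}
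Let $b_1,b_2,b_1',b_2'\in\Lambda$.
If $b_1'+b_2'=b_1+b_2$ and $b_1'-b_2'\tle b_1-b_2$, then
$$Z(b_1)Z(b_2)\preceq Z(b_1')Z(b_2').$$
In particular, $F_r(b_1)F_r(b_2)\le F_r(b_1')F_r(b_2')$ for every $r\in\N^E$.
\end{prop}
\begin{proof}
Fix $s\in\N^E$.
The monomial $w^s$ occurs on neither side unless $\partial s=b_1+b_2$, so assume this equality.
For an edge $e$ and an integer $t\equiv s_e$, put
$$X_e(t)=x^e_{(s_e+t)/2}\,x^e_{(s_e-t)/2}.$$
This is an even function of $t$ with finite support,
and it is nonincreasing in $|t|$ by log-concavity.
Hence $\lambda_e(h)=X_e(h)-X_e(h+2)$ is nonnegative for $h\ge0$ with $h\equiv s_e$, and
$$X_e(t)=\sum_{h\ge|t|,\ h\equiv s_e}\lambda_e(h).$$
A pair $y,y'$ with $y+y'=s$ is determined by $z=y-y'$.
Therefore the coefficient of $w^s$ in $Z(b_1)Z(b_2)$ is
$$\sum_{z\equiv s,\ \partial z=b_1-b_2}\ \prod_eX_e(z_e)
=\sum_{r\in\N^E,\ r\equiv s}N_r(b_1-b_2)\prod_e\lambda_e(r_e).$$
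The same formula, with the same $\lambda_e$, holds for $b_1',b_2'$.
This proves the first assertion.
For the second, let $x^e$ be the indicator of $[0,r_e]$ and set every $w_e=1$.
\end{proof}

We now establish three instances of the relation $\tle$.

\begin{lem}\label{ray}
Let $d\in\Lambda$, and let $t\ge t'\ge0$ be integers of the same parity.
Then $t'd\tle td$.
In particular, $0\tle\nu$ for every $\nu\in\Lambda$ with only even entries.
\end{lem}
\begin{proof}
Fix $r$ with $N_r(td)>0$, and put $g_j=N_r(jd)$ for $j=-t,-t+2,\ldots,t$.
These numbers are positive by (\ref{gale}),
and the ratios $g_{j+2}/g_j$ are nonincreasing by (\ref{line}).
So for $0\le j\le t-2$,
$$\frac{g_{j+2}}{g_j}\le\frac{g_{-j}}{g_{-j-2}}=\frac{g_j}{g_{j+2}}.$$
Thus $g_{j+2}\le g_j$, and $g_t\le g_{t'}$.
For the last assertion take $d=\nu/2$, $t=2$ and $t'=0$.
\end{proof}

The next lemma is proved by the tensor power trick.

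\begin{lem}\label{root}
If $\nu\in\Lambda$ is congruent to a root $\beta$, then $\beta\tle\nu$.
\end{lem}
\begin{proof}
Let $\beta=\mathbf e_i-\mathbf e_j$, and fix $r$ with $N_r(\nu)>0$.
Then $\partial r\equiv\beta$.
Take $\ell\ge2$ copies of $G$, each carrying the vector $r$.
Identify the vertex $j$ of the $h$th copy with the vertex $i$ of the $(h+1)$st copy,
for all $h$ modulo $\ell$.
Let $\widetilde N$ be the function $N_r$ of the resulting graph.

Place $\nu$ on each copy and add the entries at identified vertices.
The resulting vector $\widetilde\nu$ has only even entries.
Choosing a solution of $\partial z=\nu$ in each copy, we obtain by Lemma~\ref{ray}
$$N_r(\nu)^\ell\le\widetilde N(\widetilde\nu)\le\widetilde N(0).$$

Now suppose that $\partial z=0$ in the large graph.
Within the $h$th copy, the restriction of $z$ is balanced at all vertices other than $i$ and $j$,
so its boundary is $t_h\beta$ for an integer $t_h$.
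Balance at the identified vertices means that all $t_h$ are equal.
Their common value $t$ is odd, and $|t|\le M=\sum_er_e$.
Hence, by Lemma~\ref{ray} and the symmetry of $N_r$,
$$\widetilde N(0)=\sum_{t\ {\rm odd},\ |t|\le M}N_r(t\beta)^\ell\le(M+1)N_r(\beta)^\ell .$$
Take $\ell$th roots and let $\ell\to\infty$.
\end{proof}

Thus a midpoint may be rounded along a root.
This is a restricted analogue of discrete midpoint convexity (see~\cite{Mur03}).

\begin{cor}\label{round}
Let $b_1,b_2\in\Lambda$, and suppose that $b_1-b_2$ has at most two odd entries.
Then there are $b_1',b_2'\in\Lambda$ with $b_1'+b_2'=b_1+b_2$
such that $b_1'-b_2'$ is zero or a root and
$Z(b_1)Z(b_2)\preceq Z(b_1')Z(b_2')$.
\end{cor}
\begin{proof}
Choose $\beta\equiv b_1-b_2$ to be zero or a root, and take the vectors $(b_1+b_2\pm\beta)/2$.
Apply Proposition~\ref{transfer} with Lemma~\ref{ray} or Lemma~\ref{root}.
\end{proof}

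By (\ref{NF}), the numbers $N_r(\nu)$ themselves count flows.
So Proposition~\ref{transfer} can be applied a second time, now to them.

\begin{lem}\label{second}
Let $u,v\in\Lambda$, and suppose that $u-v$ is zero or a root.
Then $v\tle 2u+v$.
\end{lem}
\begin{proof}
The case $u=v$ is contained in Lemma~\ref{ray}.
Let $\beta=u-v$ be a root, and fix $r$ with $N_r(2u+v)>0$.
Then $v\equiv\partial r$.
For $S\subseteq V$ with $v(S)\ne0$, we have
$$|(2u+v)(S)|=|3v(S)+2\beta(S)|\ge3|v(S)|-2\ge|v(S)|.$$
Hence $N_r(v)>0$ by (\ref{gale}).

The pairs $(2u+v,-v)$ and $(2u-v,v)$ have the same sum.
Under (\ref{NF}), they correspond to pairs of arguments of $F_r$
with differences $u+v$ and $\beta$ respectively.
Since $u+v\equiv\beta$, Lemma~\ref{root} and Proposition~\ref{transfer} give
$$N_r(2u+v)N_r(-v)\le N_r(2u-v)N_r(v).$$
Dividing by $N_r(v)=N_r(-v)$, we get $N_r(v+2u)\le N_r(2u-v)=N_r(v-2u)$.
It follows from (\ref{line}) that
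$$N_r(v+2u)^2\le N_r(v+2u)N_r(v-2u)\le N_r(v)^2,$$
as required.
\end{proof}

We can now prove the two positive results.

\begin{thm}\label{four}
Let $b,b_1,\ldots,b_p\in\Lambda$ with $b_1+\cdots+b_p=pb$.
Suppose that $b_1,\ldots,b_p$ agree outside a set $U$ of at most four vertices.
Then
$$Z(b_1)\cdots Z(b_p)\preceq Z(b)^p.$$
\end{thm}
\begin{proof}
Consider the tuples $(u_1,\ldots,u_p)$ of vectors of $\Lambda$ supported on $U$ such that
$$\sum_ku_k=0\qquad\text{and}\qquad\prod_kZ(b_k)\preceq\prod_kZ(b+u_k).$$
One of them is given by $u_k=b_k-b$.
Choose one for which the nonnegative integer $\sum_k\|u_k\|^2$ is least.
We show that all its members vanish.

Replacing two members by two vectors with the same sum and a shorter difference
decreases $\sum_k\|u_k\|^2$, by the parallelogram law.
Also, $\preceq$ is preserved under multiplication by polynomials with nonnegative coefficients.
So Corollary~\ref{round}, whose proof changes no entry outside $U$, shows that
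\begin{itemize}
\item[$(*)$] a difference $u_k-u_l$ with at most two odd entries is zero or a root.
\end{itemize}

Suppose that two members $u,v$ differ by at least $2$ in some entry.
By $(*)$, we have $|U|=4$, and $u-v$ is odd at every vertex of $U$.
Let $g$ be any member.
The sets of odd entries of $u-g$ and $g-v$ are complementary in $U$.
If both had two elements, then by $(*)$ the vector $u-v$ would be
a sum of two roots with disjoint supports,
which has no entry of absolute value at least $2$.
So one of the two sets is empty, and $(*)$ gives $g=u$ or $g=v$.

Thus a combination of $u$ and $v$ with positive coefficients is zero.
Since $u\ne v$, we can write $u=\lambda d$ and $v=-\mu d$,
where $d\in\Lambda$ is primitive and $\lambda,\mu$ are positive integers.
By Lemma~\ref{ray}, $(\lambda+\mu-2)d\tle(\lambda+\mu)d$.
So Proposition~\ref{transfer} allows us to replace $u,v$ by $u-d,v+d$,
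contrary to minimality.

Hence at each vertex the entries of $u_1,\ldots,u_p$ differ by at most $1$.
They are integers with sum zero, so they all vanish.
\end{proof}

For three vectors, the number of entries that vary may be arbitrary.

\begin{thm}\label{three}
Let $b,b_1,b_2,b_3\in\Lambda$ with $b_1+b_2+b_3=3b$.
If $b_1-b_2$ has at most two odd entries, then
$$Z(b_1)Z(b_2)Z(b_3)\preceq Z(b)^3.$$
Consequently the same inequality holds
whenever $b_1,b_2,b_3$ are congruent outside a set of at most five vertices.
\end{thm}
\begin{proof}
By Corollary~\ref{round} we may assume that $b_1=b+u$ and $b_2=b+v$,
where $u-v$ is zero or a root.
Then $b_3=b-u-v$, so $b_1+b_3=2b-v$ and $b_1-b_3=2u+v$.
Lemma~\ref{second} and Proposition~\ref{transfer} give
$$Z(b_1)Z(b_3)\preceq Z(b)Z(b-v).$$
Since $0\tle2v$, we also have $Z(b+v)Z(b-v)\preceq Z(b)^2$.
The first assertion follows.

For the second, note that at each vertex
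at most two of $b_1-b_2$, $b_2-b_3$ and $b_3-b_1$ are odd.
So these three vectors have at most ten odd entries altogether.
One of them has at most three, and therefore at most two.
\end{proof}

We turn to the negative result.
It shows that some hypothesis is needed in Theorems~\ref{four} and~\ref{three},
even when the polynomial at the mean is the permanent.

\begin{thm}\label{false}
For every even $n\ge4$, there are three margins $(R_k,C_k)$ of $5n\times5n$ tables
whose mean has all line sums equal to $1$, and a $0$--$1$ matrix $A$, such that
$$[W^A]\prod_{k=1}^3T(R_k,C_k;W)\ge9^n
\qquad\text{and}\qquad
[W^A](\per W)^3=8^n+8\cdot4^n.$$
Here $[W^A]$ denotes the coefficient of $\prod_{i,j}w_{ij}^{a_{ij}}$.
In particular, (\ref{cbm}) is false for $p=3$.
\end{thm}
\begin{proof}
Let $A$ be the biadjacency matrix of a simple bipartite graph.
Writing $A=D_1+D_2+D_3$ with nonnegative integer matrices $D_k$
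amounts to coloring the edges with $1,2,3$.
So the first coefficient counts the colorings
in which, for each $k$, the edges of color $k$ have degrees $(R_k,C_k)$.
If the graph is cubic, the second coefficient counts its proper $3$-edge-colorings.

Start with the prism $P_n$, formed by two $n$-cycles and $n$ rungs joining corresponding vertices.
It is cubic, and it is bipartite since $n$ is even.
In a proper $3$-edge-coloring,
consider the ordered pair of colors on the two cycle edges between consecutive rungs.
A pair $(a,b)$ with $a\ne b$ determines the color of the next rung and is followed by $(b,a)$.
This gives $6$ colorings.
A pair $(a,a)$ is followed by either of the pairs $(c,c)$ with $c\ne a$,
and the rung between them takes the remaining color.
These colorings correspond to the $2^n+2$ proper vertex $3$-colorings of an $n$-cycle.
So $P_n$ has $2^n+8$ proper $3$-edge-colorings.

Now replace each vertex $i$ of $P_n$ by a copy of $K_{2,3}$.
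This copy has two {\it inner vertices} $i',i''$,
each joined to three {\it ports} $i_e$, one for each edge $e$ at $i$.
Replace each edge $e=ij$ of $P_n$ by an {\it outer edge} $i_ej_e$.
The new graph $H_n$ is simple and cubic.
Put the ports of $i$ in the class of $i$ and its inner vertices in the other class.
Then $H_n$ is bipartite, with $3n+2n=5n$ vertices in each class.
Let $A$ be its biadjacency matrix.

In a proper coloring of $H_n$,
each color occurs twice on the six edges of a copy of $K_{2,3}$,
and three times on the nine edges at its ports.
So its three outer edges have distinct colors,
and the outer edges form a proper coloring of $P_n$.
Conversely, let such a coloring of the outer edges be given.
The colors at $i'$ must be one of the two derangements of the three outer colors,
and the colors at $i''$ are then the other derangement.
Hence
$$[W^A](\per W)^3=2^{2n}(2^n+8)=8^n+8\cdot4^n.$$

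To define the margins, fix one proper coloring $\chi$ of $P_n$.
Prescribe the numbers of edges of colors $1,2,3$ at the vertices of $H_n$ to be
$$(2,1,0)\ \text{ at }i',\qquad (1,2,0)\ \text{ at }i'',\qquad
(1,1,0)+\mathbf e_{\chi(e)}\ \text{ at }i_e .$$
Let $(R_k,C_k)$ consist of the $k$th entries of these triples.
Each triple has sum $3$, so the mean of the three margins has all line sums equal to $1$.

Color the outer edges by $\chi$, and choose one port in each copy of $K_{2,3}$.
Color the edges from this port to $i'$ and $i''$ with $2$ and $1$ respectively.
Color the edges from each of the other two ports to $i'$ and $i''$ with $1$ and $2$ respectively.
This gives $3^{2n}=9^n$ distinct colorings with the prescribed degrees.
In particular, $R_k$ and $C_k$ have the same sum.

Finally, the quotient
$$\frac{9^n}{8^n+8\cdot4^n}=\frac{(9/8)^n}{1+2^{3-n}}$$
increases with $n$, and it equals $6561/6144>1$ for $n=4$.
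\end{proof}

\begin{rem}
The margins can be made positive and of equal total, as in~\cite{Bar07}.
First take three disjoint copies of $H_n$, with the colors permuted cyclically.
The three totals become equal, and both coefficients are cubed.
Then give every vertex a new neighbor of its own, with corresponding entry $3$ in $A$.
In each margin, give the new vertex line sum $1$ and add $1$ to the line sum of the old vertex.
Each new entry of $A$ is forced to split as $1+1+1$, so neither coefficient changes.
\end{rem}

\section{Applications}
\hspace*{\parindent}
In this section we derive numerical consequences of Theorems~\ref{four} and~\ref{three}.
The first is Barvinok's inequality, with arbitrary real coefficients,
when at most four entries vary.

\begin{cor}\label{real}
Give the $w_e$ nonnegative values.
Suppose that $b_1,\ldots,b_p\in\Lambda$ agree outside a set of at most four vertices,
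and that $b=\sum_k\alpha_kb_k$ lies in $\Lambda$,
where $\alpha_k>0$ and $\sum_k\alpha_k=1$.
Then
$$Z(b)\ge\prod_kZ(b_k)^{\alpha_k}.$$
In particular, (\ref{bm}) holds for every nonnegative $W$ if at most four line sums vary.
\end{cor}
\begin{proof}
We may assume that all $Z(b_k)$ are positive.
The vectors $\gamma\ge0$ with $\sum_k\gamma_k=1$ and $\sum_k\gamma_kb_k=b$
form a polytope with rational vertices.
At a vertex, clear denominators and apply Theorem~\ref{four} with repeated vectors.
This gives $Z(b)>0$ and
$$\sum_k\gamma_k\log Z(b_k)\le\log Z(b).$$
The left side is linear in $\gamma$, so the inequality holds on the whole polytope.
\end{proof}

The corollary covers all tables with at most four rows and fixed column sums,
however many columns there are.
Other choices of the sequences $x^e$ give the same inequality
for $0$--$1$ tables, for tables with bounded entries,
and for tables weighted by $\prod_{i,j}1/d_{ij}!$.
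It can also be stated in terms of modes.

\begin{cor}
Let $m\le4$, let $W$ be nonnegative, and suppose that $T(R,C;W)>0$.
Then the rows of $W$ can be multiplied by positive numbers so that,
for the resulting matrix $W'$,
$$T(R',C;W')\le T(R,C;W')\qquad\text{for all }R'.$$
\end{cor}
\begin{proof}
Consider $\varphi(R')=\log T(R',C;W)$ on the finite set where $T(R',C;W)>0$.
By Corollary~\ref{real}, $\varphi$ agrees on this set with its least concave majorant.
The majorant is polyhedral, so it has a supergradient $\xi$ at $R$.
Multiply the $i$th row of $W$ by $\exp(-\xi_i)$.
\end{proof}

Let all column sums be $1$, and let each column of $W$ be a probability vector.
Then Corollary~\ref{real} and Theorem~\ref{three} give the following.

\begin{cor}
Throw $n$ balls independently into $m$ urns, each ball with its own distribution.
Let $P(R)$ be the probability that the vector of occupancy numbers is $R$.
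\begin{enumerate}
\item[(i)]
If $m\le4$, then $P(R)\ge\prod_kP(R_k)^{\alpha_k}$
whenever the convex combination $R=\sum_k\alpha_kR_k$ is an integer vector.
\item[(ii)]
If $m\le5$, then $P(R)^3\ge P(R_1)P(R_2)P(R_3)$
whenever $R=(R_1+R_2+R_3)/3$ is an integer vector.
\end{enumerate}
\end{cor}

Finally, we read off a single coefficient, as in the proof of Theorem~\ref{false}.

\begin{cor}
Let $H$ be a $p$-regular bipartite graph.
Prescribe at each vertex the number of incident edges of each of $p$ colors, with total $p$.
Call a vertex exceptional if these numbers are not all $1$.
Suppose that there are at most four exceptional vertices, or that $p=3$ and there are at most five.
Then the number of edge colorings with the prescribed degrees
is at most the number of proper $p$-edge-colorings of $H$.
\end{cor}

\section{Concluding remarks}
\hspace*{\parindent}
We have shown that the coefficientwise inequality (\ref{cbm}) extends beyond collinear margins,
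but not to all margins.
For $p=3$ it holds when at most five line sums vary,
and the graph $H_4$ shows that it can fail when forty do.
We do not know the least number for which it fails.
Barvinok's inequality (\ref{bm}) is not decided here,
either for general $W$ or for the matrix of ones.
By Theorem~\ref{false}, it cannot be proved for general $W$
by an injection on triples of tables that preserves their entrywise sum.

\end{document}
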